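\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\def\a{\alpha}
\def\d{\partial}
\def\Aut{\mathrm{Aut}}
\def\IAut{\mathrm{IAut}}
\def\ATAut{\mathrm{ATAut}}
\def\red{\mathrm{red}}
\def\ZZ{\mathbb Z}
\def\KK{\mathcal K}

\title[Automorphisms of free metabelian Lie algebras]{Almost tame automorphisms of free metabelian Lie algebras over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M_n$ be the free metabelian Lie algebra of rank $n\geq 4$ over any commutative ring $R$, and let $U=R[y_1,\ldots,y_n]$. We prove that the group of IA-automorphisms of $M_n$ modulo the almost tame ones is abelian and isomorphic to the kernel of
$SL_{n-1}(U)/E_{n-1}(U)\to SL_{n-1}(R)/E_{n-1}(R)$.
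Thus Umirbaev's theorem that all automorphisms are almost tame, proved for fields, holds over $\ZZ$ and fails over $\ZZ[2i]$. We also find the exact number of nonlinear generators of the almost tame group. Over every field and over $\ZZ$ it is one. An invariant modulo $3$ in rank $4$ shows that the restriction on the characteristic in Umirbaev's generation theorem is necessary. As an application, we describe the almost tame automorphisms of free metabelian associative algebras.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $M_n$ be the free metabelian Lie algebra on $x_1,\ldots,x_n$. We write an endomorphism as the list of the images of the generators. A {\em Chein automorphism} is an automorphism that fixes at least $n-1$ of the generators. An automorphism is {\em almost tame} if it is a product of Chein automorphisms and linear automorphisms. Over a field or over $\ZZ$, the linear factors are themselves products of Chein automorphisms.

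Umirbaev \cite{AutoII} proved that over a field all automorphisms of $M_n$, $n\geq 4$, are almost tame. This is a Lie counterpart of the theorem of Bachmuth, Mochizuki \cite{BM85} and Roman'kov \cite{Rom85} on free metabelian groups. It is false for $n=3$ \cite{Rom08}. Using \cite{Nau15,AutoI}, he deduced that $\Aut(M_n)$ is generated by the linear automorphisms,
\begin{equation}\label{quad}
(x_1+[x_2,x_3],x_2,\ldots,x_n),
\end{equation}
and
\begin{equation}\label{cub}
(x_1+[[x_2,x_3],x_1],x_2,\ldots,x_n),
\end{equation}
except possibly in rank $4$ and characteristic $3$. He then showed in \cite{Wild} that (\ref{cub}) is wild and that neither (\ref{quad}) nor (\ref{cub}) can be omitted.

These results leave two questions. Over which coefficient rings are all automorphisms almost tame? How many nonlinear generators are needed, in particular in the excluded case? We answer both for all commutative rings $R$ and all $n\geq 4$.

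Put $U=R[y_1,\ldots,y_n]$. Theorem \ref{t1} identifies the group of IA-automorphisms modulo the almost tame ones with
\[
\ker\bigl(SL_{n-1}(U)/E_{n-1}(U)\to SL_{n-1}(R)/E_{n-1}(R)\bigr),
\]
and tests a given automorphism by a single matrix of order $n-1$. So Suslin's theorem, which is a tool in \cite{AutoII}, turns out to be equivalent to the conclusion: all automorphisms are almost tame if and only if $SL_{n-1}(U)=SL_{n-1}(R)E_{n-1}(U)$. This holds over Dedekind domains, over $\ZZ[t_1,\ldots,t_k]$, and over regular rings containing a field. It fails over every reduced ring that is not seminormal, such as $\ZZ[2i]$.

Theorem \ref{t2} gives the least number of automorphisms that generate the almost tame group together with the linear ones. For reduced $R$ it is $1$ if $n\geq 5$. If $n=4$, it is $\max(1,\mu(R))$, where $\mu(R)$ is the least number of generators of $R/3R$ as a module over $\ZZ[R^\times]$. In particular, over any field and over $\ZZ$, the group $\Aut(M_n)$, $n\geq 4$, is generated by the linear automorphisms and
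\begin{equation}\label{one}
\bigl(x_1+[x_2,x_3](1+y_1)(1+y_1y_4),x_2,\ldots,x_n\bigr),
\end{equation}
where $fy_i=[f,x_i]$. On the other hand, (\ref{quad}) and (\ref{cub}) do not suffice in rank $4$ and characteristic $3$. Over $\ZZ[t]$, the group $\Aut(M_n)$ is finitely generated for $n\geq 5$ but not for $n=4$.

General coefficient rings are useful even for algebras over a field. Theorem \ref{t3} states that an automorphism of a free metabelian associative algebra of rank $n\geq 4$ over a field is almost tame if and only if it induces a tame automorphism of the polynomial algebra.

The use of special matrices and the elimination of the variables one at a time come from \cite{BM85,AutoII}. We follow this plan with different proofs, which work over any ring and keep track of the obstruction at each step. The paper does not depend on the results of \cite{AutoI,AutoII,Nau15}.

Section 2 contains notation and the facts on elementary matrices that we need. Sections 3 and 4 treat special matrices and inner automorphisms. The elimination is carried out in Section 5. In Section 6 we construct generators, and in Section 7 an invariant which shows that their number is optimal. The theorems are stated and proved in Section 8.

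\section{Preliminaries}

Throughout, $R\neq 0$ is a commutative ring with $1$, $R_{\red}$ is its quotient by the nilradical, $n\geq 4$, and $m=n-1$. We recall the Fox calculus of \cite[Section 2]{AutoII} and indicate why it is valid over $R$.

Let $\Delta$ be the ideal of $U=R[y_1,\ldots,y_n]$ generated by the variables, and let $Y=(y_1,\ldots,y_n)$. Write $e_i$ for the columns and $e_i^*$ for the rows of the identity matrix $I$. Put
\[
Z=\{z\in U^n: Yz=0\},\qquad z_{ij}=y_je_i-y_ie_j .
\]
The Koszul complex of the variables is exact over any $R$. Hence the module $Z$ is generated by the $z_{ij}$, with defining relations $z_{ii}=0$, $z_{ji}=-z_{ij}$, and
\begin{equation}\label{jac}
y_kz_{ij}+y_iz_{jk}+y_jz_{ki}=0 .
\end{equation}
Similarly, an element of $Z$ with zero $k$th entry is a combination of the $z_{ij}$ with $i,j\neq k$.

The Fox derivative $\d:M_n\to U^n$ is the $R$-linear map with $\d x_i=e_i$ and $\d[f,g]=\d(f)g_1-\d(g)f_1$, where $f_1$ is the linear part of $f$ written in the $y_i$. On $M_n'=[M_n,M_n]$ it is $U$-linear, and $\d[x_i,x_j]=z_{ij}$. The elements $[x_i,x_j]$ generate $M_n'$ and satisfy the above relations, so $\d:M_n'\to Z$ is an isomorphism.

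The Jacobian matrix $J(\phi)$ of an endomorphism has columns $\d\phi(x_j)$. The chain rule reads $J(\phi\psi)=J(\phi)J(\psi)^\phi$, where $\phi$ acts on $U$ through its linear part. It follows that $J$ identifies the group $\IAut(M_n)$ of automorphisms that are trivial modulo $M_n'$ with
\[
G=\{A\in GL_n(U): YA=Y\}.
\]
Every $A\in G$ is congruent to $I$ modulo $\Delta$. We have $\Aut(M_n)=G\rtimes GL_n(R)$, where $\a\in GL_n(R)$ acts by {\em linear conjugation}
\[
{}^\a A=\a A^\a\a^{-1},\qquad Y^\a=Y\a .
\]

For a column $u$ and a row $w$ with $wu=0$, put $T(u,w)=I+uw$. Then $T(u+u',w)=T(u,w)T(u',w)$ and $T(u,w+w')=T(u,w)T(u,w')$ whenever the right sides are defined.

Let $\ATAut(M_n)$ be the group of almost tame automorphisms, and let $S$ be its intersection with $G$. Then $S$ is generated by the linear conjugates of the {\em Chein matrices} $I+ze_k^*$, where $z\in Z$ and $1+z_k\in U^\times$. If $R$ is reduced, the units of $U$ are constant. In that case $G\subseteq SL_n(U)$, we have $z_k=0$, and $S$ is generated by the linear conjugates of
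\[
c(a)=T(az_{23},e_1^*),\qquad a\in U .
\]
The automorphisms (\ref{quad}) and (\ref{cub}) correspond to $c(1)$ and $c(y_1)$.

\begin{lemma}\label{red}
The map $G(R)\to G(R_{\red})$ is surjective, and $S(R)$ is the full preimage of $S(R_{\red})$.
\end{lemma}
\begin{proof}
Elements of $Z$ lift to $R$, and a matrix that is invertible modulo the nilradical is invertible. So elements of $G$, Chein matrices and linear automorphisms all lift. Let $A$ lie in the kernel. Then $A\equiv I$ modulo a nilpotent ideal $\mathfrak n$ of $R$. Write $A=I+\sum_k z^{(k)}e_k^*$. Dividing $A$ by the product of the Chein matrices $I+z^{(k)}e_k^*$ gives a matrix congruent to $I$ modulo $\mathfrak n^2$. By induction $A\in S(R)$.
\end{proof}

Let $\Lambda$ be a commutative ring and $\mathfrak a$ an ideal. We call a matrix {\em elementary} if it lies in the group $E_m(\Lambda)$ generated by the $T(e_i,ae_j^*)$, $i\neq j$. The normal subgroup of $E_m(\Lambda)$ generated by those with $a\in\mathfrak a$ is $E_m(\Lambda,\mathfrak a)$. The congruence subgroups are $GL_m(\Lambda,\mathfrak a)$ and $SL_m(\Lambda,\mathfrak a)$. Since $m\geq 3$, the following facts hold.

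\begin{enumerate}
\item[(F1)] $E_m(\Lambda)$ is normal in $GL_m(\Lambda)$. It contains $T(u,w)$ if $u$ has a zero entry \cite[\S1]{Suslin}.
\item[(F2)] If $B\in GL_m(\Lambda[t])$, $B(0)=I$, and $B$ is elementary over $\Lambda_{\mathfrak p}[t]$ for all maximal ideals $\mathfrak p$, then $B$ is elementary \cite[Theorem 3.1]{Suslin}.
\item[(F3)] If $B\in GL_m(\Lambda[t])$ is elementary over $\Lambda[t,t^{-1}]$, then it is elementary over $\Lambda[t]$ \cite[Corollary 5.7]{Suslin}.
\item[(F4)] $E_m(\Lambda,\mathfrak a)$ is generated by the matrices $T(e_i+pe_j,a(e_j^*-pe_i^*))$ with $i\neq j$, $p\in\Lambda$, $a\in\mathfrak a$ \cite[Theorem 2]{Vas}.
\item[(F5)] If the ring homomorphism $\Lambda\to\Lambda/\mathfrak a$ has a section, then $E_m(\Lambda)\cap SL_m(\Lambda,\mathfrak a)=E_m(\Lambda,\mathfrak a)$. This is the standard rewriting argument; see the proof of \cite[Proposition 4]{AutoII}.
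\end{enumerate}

Put $\KK(\Lambda)=SL_m(\Lambda)/E_m(\Lambda)$. The next observation is known \cite{RS}.

\begin{lemma}\label{central}
If $B(t)\in SL_m(\Lambda[t])$ and $B(0)=I$, then the class of $B(1)$ is central in $\KK(\Lambda)$.
\end{lemma}
\begin{proof}
Any $C\in SL_m(\Lambda)$ is elementary over each $\Lambda_{\mathfrak p}$. By (F1) and (F2), the commutator $[B(t),C]$ is elementary. Set $t=1$.
\end{proof}

\section{Special matrices}

Fix $s$ and index matrices of order $m$ by $\{1,\ldots,n\}\setminus\{s\}$. For $B=I+y_sC\in GL_m(U,y_sU)$ define the {\em special matrix}
\[
h_s(B)=I+\sum_{i,j\neq s}C_{ij}\,z_{is}e_j^* .
\]
It is the only element of $G$ that fixes $e_s$ and becomes $B$ when its $s$th row and column are deleted. Indeed, the equation $YA=Y$ determines the $s$th row. Hence $h_s$ is a homomorphism.

Let $S_0$ be the group generated by all $h_s(E_m(U,y_sU))$, $1\leq s\leq n$. For distinct $i,j,k$ and $a\in U$, it contains
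\begin{equation}\label{basic}
T(az_{ij},e_k^*)\quad\text{and}\quad T\bigl(a(z_{ij}+z_{kj}),e_i^*-e_k^*\bigr),
\end{equation}
which are the images of $T(e_i,ay_je_k^*)$ and $T(e_i+e_k,ay_j(e_i^*-e_k^*))$ under $h_j$.

We show that $S_0\subseteq S$. For fields this is \cite[Proposition 5]{AutoII}. The following lemma reduces the proof to a check on ring generators of $U$.

\begin{lemma}\label{subring}
Let $H$ be a subgroup of $GL_m(\Lambda)$ and $\mathfrak a$ an ideal of $\Lambda$. For $i\neq j$ put
\[
P_{ij}=\{p\in\Lambda: T(e_i+pe_j,a(e_j^*-pe_i^*))\in H\ \text{for all }a\in\mathfrak a\}.
\]
If every $P_{ij}$ contains $0$ and $1$, then all the $P_{ij}$ coincide and form a subring of $\Lambda$.
\end{lemma}
\begin{proof}
Since $0\in P_{ij}$, the group $H$ contains $T(u,w)$ whenever $u$ and $w$ have disjoint supports and one of them has entries in $\mathfrak a$. Consider $T(u,w)$ with the entries of $w$ in $\mathfrak a$. By additivity, its membership in $H$ is not affected by deleting entries of $u$ outside the support of $w$, or entries of $w$ outside the support of $u$. Below, $a\in\mathfrak a$ is arbitrary.

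Let $p\in P_{12}$, $q\in P_{23}$, and $u=e_1+pe_2+pqe_3$. Then $H$ contains $T(u,aq(e_2^*-pe_1^*))$ and $T(u,a(e_3^*-qe_2^*))$. Their product is $T(u,a(e_3^*-pqe_1^*))$, so $pq\in P_{13}$. In the same way $P_{ij}P_{jk}\subseteq P_{ik}$ for all distinct $i,j,k$. Taking one factor equal to $1$, we see that all the $P_{ij}$ equal one set $P$, which is closed under multiplication.

Now let $p,q\in P$ and $u=e_1+pe_2+qe_3$. Then $T(u,w)\in H$ for
\[
w=a(e_2^*-pe_1^*)-a(e_3^*-qe_1^*)=a\bigl(e_2^*-e_3^*-(p-q)e_1^*\bigr).
\]
Also $T(q(e_2+e_3),w)=T(e_2+e_3,qw)\in H$, because $1\in P_{23}$. Dividing, we get $T(e_1+(p-q)e_2,w)\in H$. Hence $p-q\in P$.
\end{proof}

\begin{proposition}\label{special}
$S_0\subseteq S$.
\end{proposition}
\begin{proof}
By symmetry it suffices to consider $s=n$. Apply Lemma \ref{subring} to $H=h_n^{-1}(S)$ and $\mathfrak a=y_nU$. For $a\in\mathfrak a$, the matrix $h_n(T(e_i,ae_j^*))$ is a Chein matrix, so $0\in P_{ij}$.

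Let $i,j<n$ be distinct. Let $\phi$ send $x_i$ to $x_i+f$, where $f$ does not involve $x_i$, and fix the other generators. Let $v$ be the column $\d f$ without its $n$th entry, and put $D=T(v,e_i^*)$ and $p=v_j$. Since $\phi$ fixes $x_n$, the chain rule shows that conjugation by $\phi$ sends $h_n(B)$ to $h_n(DB^\phi D^{-1})$. For $B=T(e_i,ae_j^*)$ we obtain
\[
T\bigl(e_i+v,\,a^\phi(e_j^*-pe_i^*)\bigr)\in H .
\]
As $\mathfrak a^\phi=\mathfrak a$, deleting the entries of $v$ other than $v_j$ gives $p\in P_{ij}$.

The choice $f=\lambda x_j$ gives $R\subseteq P_{ij}$. The choice $f=[x_j,x_k]$ gives $y_k\in P_{ij}$ for $k\neq i,j$. Since $m\geq 3$, every $k$ occurs for some pair $i,j$. By Lemma \ref{subring}, $P_{ij}=U$ for all $i\neq j$. Now apply (F4).
\end{proof}

\section{Inner automorphisms}

For $z\in Z$ put $\iota(z)=T(z,Y)$. These are the Jacobian matrices of the inner automorphisms $\exp(\mathrm{ad}\,f)$, $f\in M_n'$. Over a field they are almost tame by \cite{AutoI} and \cite[Section 6]{AutoII}. One identity treats all of them over any ring.

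\begin{proposition}\label{inner}
$\iota(z)\in S_0$ for all $z\in Z$.
\end{proposition}
\begin{proof}
By additivity and symmetry it suffices to treat $z=-az_{1n}$, $a\in U$. Put $\zeta=a(z_{1n}+z_{12})$. By (\ref{basic}), $S_0$ contains
\[
g_0=T(ay_nz_{12},e_n^*),\qquad g_1=T(y_n\zeta,e_n^*-e_2^*).
\]
The matrices
\[
\iota(-az_{12})g_0=T(az_{12},y_ne_n^*-Y),\qquad
\iota(-\zeta)g_1=T(\zeta,y_ne_n^*-y_ne_2^*-Y)
\]
fix $e_n$. Deleting their last rows and columns gives
\begin{align*}
B_0&=I-a(y_2e_1-y_1e_2)(y_1,y_2,y_3,\ldots,y_m),\\
B_1&=I-a\bigl((y_2+y_n)e_1-y_1e_2\bigr)(y_1,y_2+y_n,y_3,\ldots,y_m).
\end{align*}
Both are elementary by (F1), and they are congruent modulo $y_n$. Thus $B_0^{-1}B_1\in E_m(U,y_nU)$ by (F5). Therefore
\[
g_0^{-1}\iota(-az_{1n})g_1=\bigl(\iota(-az_{12})g_0\bigr)^{-1}\iota(-\zeta)g_1=h_n(B_0^{-1}B_1)\in S_0 .\qedhere
\]
\end{proof}

\section{Elimination of variables}

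Over $U[y_s^{-1}]$, the kernel of $Y$ is free with basis $e_j-(y_j/y_s)e_s$, $j\neq s$. An element $A\in G$ acts on it by the matrix
\begin{equation}\label{rs}
r_s(A)=\bigl[A_{ij}-A_{is}y_j/y_s\bigr]_{i,j\neq s}.
\end{equation}
Thus $r_s$ is a homomorphism, $\det r_s(A)=\det A$, and $r_s(h_s(B))=B$. In the rest of this section $R$ is reduced.

\begin{lemma}\label{necessary}
$(a)$ If $r_s(A)\in E_m(U[y_s^{-1}])$ for one $s$, then this holds for all $s$.

$(b)$ It holds for every $A\in S$.
\end{lemma}
\begin{proof}
$(a)$ The matrices $r_s(A)$ and $r_k(A)$ are conjugate over $U[y_s^{-1},y_k^{-1}]$. So $r_k(A)$ is elementary over this ring by (F1). Apply (F3) with $t=y_s$.

$(b)$ Write $u\wedge v=uv^t-vu^t$. The alternating matrix
\[
\Theta=a(y_3\,e_2\wedge e_1-y_2\,e_3\wedge e_1-y_1\,e_2\wedge e_3)
\]
satisfies $Y\Theta=0$ and $\Theta e_1=az_{23}$. Thus $c(a)$ has the form $I+\Theta w^tw$, with $\Theta$ alternating and $Y\Theta=0$. This form is preserved by linear conjugation.

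Let $A$ be of this form and put $v=w-(w_s/y_s)Y$. Then $v_s=0$ and $\Theta v^t=\Theta w^t$. Deleting the index $s$, we get
\[
r_s(A)=T(\Theta v^t,v)=\prod_{i<j}T\bigl(\Theta_{ij}(v_je_i-v_ie_j),v\bigr).
\]
Each factor is elementary by (F1).
\end{proof}

Put $U_s=R[y_s,\ldots,y_n]$ and $U_{n+1}=R$. Let $\rho_s(A)\in SL_m(U_s[y_s^{-1}])$ be obtained from $r_s(A)$ by setting $y_1=\cdots=y_{s-1}=0$. Let $G_2$ be the group of all $A\in G$ with $A\equiv I$ modulo $\Delta^2$.

\begin{lemma}\label{step}
Let $0\leq s\leq n$ and $A\in G_2$. If $s<n$, assume that $\rho_{s+1}(A)=I$.

$(a)$ If $s=0$, then $A=\iota(v)$ for some $v\in Z$.

$(b)$ If $s\geq 1$, then $A=C\,h_s(B)A'$, where $C\in S_0$, $B\in SL_m(U_s,y_sU_s)$, $A'\in G_2$, and $\rho_s(A')=I$.
\end{lemma}
\begin{proof}
A tilde denotes the substitution $y_1=\cdots=y_s=0$. We claim that
\begin{equation}\label{claim}
\tilde A=I+v\tilde Y,\qquad \tilde Yv=0,
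\end{equation}
for a column $v$ with entries in $\Delta\cap U_{s+1}$. For $s=n$ take $v=0$. For $s<n$, the matrix $\tilde A-I$ annihilates the kernel of $\tilde Y$. So its columns satisfy $c_j=0$ for $j\leq s$, and $y_{s+1}c_j=y_jc_{s+1}$ for $j>s$. The column $c_{s+1}$ is divisible by $y_{s+1}$. This follows from the equation with $j=n$ if $s<n-1$, and from $A\equiv I$ modulo $\Delta$ if $s=n-1$. Then $v=c_{s+1}/y_{s+1}$ satisfies (\ref{claim}), since $\tilde Y\tilde A=\tilde Y$. This also proves $(a)$.

Now let $s\geq1$, and let a bar denote the substitution $y_1=\cdots=y_{s-1}=0$. By (\ref{claim}), $\bar Ae_s=e_s+y_sv'$, where $v'$ has entries in $\Delta\cap U_s$ and $\bar Yv'=0$. Hence
\[
\rho_s(A)=[\bar A_{ij}-v_i'\bar y_j]_{i,j\neq s}
\]
has entries in $U_s$ and is congruent to $I$ modulo $\Delta^2$. At $y_s=0$ it becomes $[\delta_{ij}+u_i\tilde y_j]$, where $u=v-\tilde v'$.

The entries of $u$ lie in $\Delta\cap U_{s+1}$, and $\sum_{i>s}y_iu_i=0$. We have $\tilde z_{ij}=z_{ij}$ for $i,j>s$ and $\tilde z_{ij}=y_je_i$ for $i<s<j$. So there is a combination $z$ of the $z_{ij}$, $i,j\neq s$, with $\tilde z_i=u_i$ for all $i\neq s$. Put $C=T(-y_sz,e_s^*)\in S_0\cap G_2$. Then $\rho_s(C)=[\delta_{ij}+\bar z_i\bar y_j]$ agrees with $\rho_s(A)$ at $y_s=0$. Therefore
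\[
B=\rho_s(C)^{-1}\rho_s(A)\in SL_m(U_s,y_sU_s).
\]
Since $B\equiv I$ modulo $\Delta^2$, we have $h_s(B)\in G_2$. Finally $\rho_s(h_s(B))=B$, so $A'=h_s(B)^{-1}C^{-1}A$ has the required properties.
\end{proof}

\begin{proposition}\label{decomp}
$(a)$ Every $A\in G$ can be written as
\begin{equation}\label{normal}
A=C_nh_n(B_n)\,C_{n-1}h_{n-1}(B_{n-1})\cdots C_1h_1(B_1)\,C_0,
\end{equation}
with $C_i\in S_0$ and $B_s\in SL_m(U_s,y_sU_s)$.

$(b)$ If $r_1(A)$ is elementary, then $B_s\in E_m(U_s,y_sU_s)$ for all $s$, in any expression (\ref{normal}).

$(c)$ $S_0=S=\{A\in G: r_1(A)\in E_m(U[y_1^{-1}])\}$.
\end{proposition}
\begin{proof}
$(a)$ The linear part of $A$ is an $R$-linear combination of matrices $z_{ij}e_k^*$. Its trace is zero because $\det A=1$. The trace of $z_{ij}e_i^*$ is $y_j$. Hence the linear part is a combination of the matrices $z_{ij}e_k^*$ and $z_{ij}e_i^*-z_{kj}e_k^*$ with $i,j,k$ distinct. By (\ref{basic}), it is the linear part of an element of $S_0$. So we may assume that $A\in G_2$. Apply Lemma \ref{step} for $s=n,n-1,\ldots,0$, and then Proposition \ref{inner}.

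$(b)$ We use descending induction on $s$. By Lemma \ref{necessary} and Proposition \ref{special}, the map $\rho_s$ sends $A$ and all elements of $S_0$ to elementary matrices over $U_s[y_s^{-1}]$. For $k>s$ we have $h_k(B_k)\in S_0$ by induction. For $k<s$, the matrix $h_k(B_k)$ at $y_k=0$ differs from $I$ only in the $k$th row. By (\ref{rs}) the same is true of $\rho_s(h_k(B_k))$, which has determinant $1$ and is therefore elementary. Applying $\rho_s$ to (\ref{normal}), we find that $B_s$ is elementary over $U_s[y_s^{-1}]$. Now use (F3) and (F5).

$(c)$ Proposition \ref{special}, Lemma \ref{necessary} and parts $(a)$, $(b)$ give the three inclusions.
\end{proof}

\section{Generators}

Let $Q$ be a subgroup of $G$ stable under linear conjugation, and put
\[
W=\{a\in U: c(a)\in Q\}.
\]
This is an additive group. If $R$ is reduced and $W=U$, then $S\subseteq Q$. Parts $(c)$ and $(d)$ of the next lemma, and the commutator used after it, are adapted from the proof of \cite[Theorem 1]{AutoI}.

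\begin{lemma}\label{rules}
$(a)$ $W$ is stable under the substitutions $y_1\mapsto y_1+y_4$, $y_4\mapsto y_4+y_2$, $y_1\mapsto -y_1$, $y_4\mapsto -y_4$, under the interchange of $y_2$ and $y_3$, and under permutations of $y_4,\ldots,y_n$.

$(b)$ $W\cap R[y_1]$ is an $R$-module, and $W\cap R[y_1,y_4]$ is stable under multiplication by $R^\times$.

$(c)$ If $b\in R[y_1]$ and $y_2b\in W$, then $3y_4b\in W$.

$(d)$ Let $a\in R[y_1,y_4]$. If two of the polynomials $a(y_1,y_4)$, $a(y_1,y_1+y_4)$, $a(y_4,y_1+y_4)$ lie in $W$, then so does the third.
\end{lemma}
\begin{proof}
For a constant row $w$, conjugation by $\a$ sends $T(az_{ij},w)$ to $T(a^\a\,\d[\a x_i,\a x_j],w\a^{-1})$. Each substitution in $(a)$ therefore sends $c(a)$ to $c(\pm a^\a)$. Conjugation by $x_2\mapsto \lambda x_2$, $\lambda\in R^\times$, gives the second assertion of $(b)$.

Put $W_1=\{z\in Z: z_1=0,\ T(z,e_1^*)\in Q\}$. This is an additive group stable under invertible linear changes of $x_2,\ldots,x_n$. If $a\in W\cap R[y_1]$ and $\lambda\in R$, then $x_2\mapsto x_2+\lambda x_4$ gives $\lambda az_{43}\in W_1$. Hence $\lambda a\in W$, which completes $(b)$.

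In $(c)$, the group $W_1$ contains $by_2z_{23}$, $by_4z_{43}$ and $b(y_2+y_4)(z_{23}+z_{43})$. So it contains $b(y_4z_{23}+y_2z_{43})$. Interchanging $2$ and $3$, we see that it contains $b(y_4z_{23}+y_3z_{24})$. By (\ref{jac}) the sum of these two elements is $3by_4z_{23}$.

In $(d)$, put $a'=a(y_1,y_1+y_4)$. Conjugating $c(a)$ by $x_4\mapsto x_4+x_1$ gives $T(a'z_{23},e_1^*-e_4^*)$. Conjugating $c(a(y_4,y_1+y_4))$ by the transposition $(14)$ gives $T(a'z_{23},e_4^*)$. The product of these two matrices is $c(a')$.
\end{proof}

\begin{proposition}\label{gen}
We have $W=U$ in each of the following cases.

$(a)$ $1+y_1\in W$, and either $n\geq 5$ or $3\in R^\times$.

$(b)$ There are $\lambda_1,\ldots,\lambda_k\in R$, $k\geq 1$, which generate $R/3R$ as a $\ZZ[R^\times]$-module, such that $W$ contains
\[
1+y_1+y_1y_4+\lambda_1y_1^2y_4,\qquad \lambda_2y_1^2y_4,\ \ldots,\ \lambda_ky_1^2y_4 .
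\]
\end{proposition}
\begin{proof}
The rules below are the parts of Lemma \ref{rules}. In case $(b)$, put $b=y_1+\lambda_1y_1^2$. Rule $(a)$ gives $y_2b\in W$ and $2y_4b\in W$, and rule $(c)$ gives $3y_4b\in W$. So $W$ contains $y_4b$ and $1+y_1$. Changing the sign of $y_1$ in $y_4b$, we also get
\begin{equation}\label{twice}
2y_1y_4\in W,\qquad 2\lambda_1y_1^2y_4\in W\qquad\text{in case }(b).
\end{equation}

Thus $1+y_1\in W$ in both cases. Rule $(a)$ gives $1+y_1+y_4\in W$ and $y_4\in W$. Rule $(d)$ with $a=1+y_4$ gives $1+y_4\in W$. Hence $1,y_1\in W$. By rules $(b)$ and $(a)$, the group $W$ contains all polynomials of degree at most $1$.

Let $d\geq 2$ and suppose that $W$ contains all polynomials of degree less than $d$. We treat the monomials of degree $d$, with arbitrary coefficients $\lambda\in R$. If $l\geq 4$ and $j\neq 1,l$, then
\[
\bigl[T(fz_{23},e_l^*),\,T(z_{lj},e_1^*)\bigr]=c(y_jf),
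\]
where $[g,h]=ghg^{-1}h^{-1}$. Both factors lie in $Q$ if $\deg f<d$. This covers the monomials divisible by $y_2$ or $y_3$. For $n\geq 5$ it covers those divisible by any $y_j$, $j\geq 2$. By (\ref{jac}),
\[
y_4^2fz_{23}=(y_3f)\,y_4z_{24}+(y_2f)\,y_4z_{43},
\]
so permuting the indices $2,3,4$ also covers the monomials divisible by $y_4^2$.

Only $\lambda y_1^{d-1}y_4$ and $\lambda y_1^d$ remain. Rule $(d)$ with $a=\lambda y_1^{d-1}y_4$ shows that
\begin{equation}\label{impl}
\lambda y_1^{d-1}y_4\in W\ \Longrightarrow\ \lambda y_1^d\in W,
\end{equation}
because $\lambda y_4^{d-1}(y_1+y_4)$ is then in $W$. Rule $(c)$ gives $3Ry_1^{d-1}y_4\subseteq W$. This finishes the induction step if $n\geq5$ or $3\in R^\times$. Otherwise we are in case $(b)$, and there are three possibilities.

If $d=2$, then $y_1y_4\in W$ by (\ref{twice}). By (\ref{impl}) and rule $(b)$, we get $Ry_1^2\subseteq W$. Hence $\lambda(y_1+y_4)^2\in W$ and $2\lambda y_1y_4\in W$. It follows that $\lambda y_1y_4\in W$.

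If $d=3$, the set of all $\lambda$ with $\lambda y_1^2y_4\in W$ is a $\ZZ[R^\times]$-module. It contains $3R$, $2\lambda_1$ and $\lambda_2,\ldots,\lambda_k$, so it equals $R$.

If $d\geq 4$, apply rule $(d)$ to $a=\lambda y_1^{d-2}y_4^2$. Both $a$ and $a(y_4,y_1+y_4)$ are divisible by $y_4^2$, so $\lambda y_1^{d-2}(y_1+y_4)^2\in W$. Changing the sign of $y_4$ and subtracting gives $4\lambda y_1^{d-1}y_4\in W$. Hence $\lambda y_1^{d-1}y_4\in W$.
\end{proof}

\section{An invariant in rank four}

In this section $n=4$ and $3R=0$. Let $G^1=G\cap SL_4(U)$. Let $\mathfrak g$ be the $U$-module of matrices $X$ of order $4$ with $YX=0$ and $\mathrm{tr}X=0$. Take a row $t=(t_1,\ldots,t_4)$ of new variables. To $X\in\mathfrak g$ we attach the differential form in $t$
\[
\omega_X=\det(Y,\ t,\ tX,\ dt),
\]
where the four arguments are the rows of the determinant.

\begin{lemma}\label{exact}
$\omega_X=dq_X$ for a cubic form $q_X\in U[t_1,\ldots,t_4]$, which is unique modulo $\sum_iUt_i^3$.
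\end{lemma}
\begin{proof}
For rows $u,v$ we have
\[
d\omega_X(u,v)=-2\det(Y,tX,u,v)+\det(Y,t,uX,v)+\det(Y,t,u,vX).
\]
Since $\mathrm{tr}X=0$ and $YX=0$, the last two terms add up to $-\det(Y,tX,u,v)$. As $3=0$, the form $\omega_X$ is closed.

Its component of multidegree $\nu$, $|\nu|=3$, is $t^\nu\sum_i c_i\,dt_i/t_i$, where $c_i=0$ if $\nu_i=0$. Closedness means that $\nu_ic_j=\nu_jc_i$. If some $\nu_i$ is $1$ or $2$, the component equals $(c_i/\nu_i)\,d(t^\nu)$. Otherwise it is $c_it_i^2dt_i$. Then $c_i=0$, because $\omega_X$ vanishes when $dt$ is replaced by $t$. Uniqueness is clear.
\end{proof}

We obtain a $U$-linear map
\[
\Psi:\mathfrak g\to U/(y_1^3,y_2^3,y_3^3,y_4^3),\qquad \Psi(X)=q_X(Y).
\]

\begin{lemma}\label{psi}
For $A\in G^1$, $\a\in GL_4(R)$ and $X\in\mathfrak g$,
\[
\Psi(AXA^{-1})=\Psi(X),\qquad \Psi({}^\a X)=\det(\a)^{-1}\Psi(X)^\a .
\]
Moreover, $\Psi(z_{23}e_1^*)=-y_2^2y_3^2y_4$.
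\end{lemma}
\begin{proof}
Multiply all rows of the determinant by $A$. Since $YA=Y$, this shows that $\omega_{AXA^{-1}}$ is obtained from $\omega_X$ by the substitution $t\mapsto tA$. So we may take $q_{AXA^{-1}}(t)=q_X(tA)$, and the first formula follows on setting $t=Y$. In the same way we may take $q_{{}^\a X}(t)=\det(\a)^{-1}(q_X)^\a(t\a)$. As $Y\a=Y^\a$, this gives the second formula.

For $X=z_{23}e_1^*$, put $\ell=y_3t_2-y_2t_3$. Then
\[
\omega_X=-\ell^2dt_4+t_4\ell\,d\ell+y_4\ell\,(t_2dt_3-t_3dt_2).
\]
In characteristic $3$ this is the differential of $-\ell^2t_4+y_4t_2t_3(y_3t_2+y_2t_3)$. At $t=Y$ the latter equals $2y_2^2y_3^2y_4$.
\end{proof}

\begin{proposition}\label{inv}
There is a homomorphism $F$ from $G^1$ to the additive group of $R$ such that $F({}^\a A)=\det(\a)F(A)$ for all $\a\in GL_4(R)$, and $F(c(a))$ is the coefficient of $y_1^2y_4$ in $a$.
\end{proposition}
\begin{proof}
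Let $\theta=\sum_i y_i\,\d/\d y_i$ be the Euler derivation, and put $\delta(A)=\theta(A)A^{-1}$. Applying $\theta$ to $YA=Y$ and $\det A=1$ shows that $\delta(A)\in\mathfrak g$. We have
\[
\delta(AB)=\delta(A)+A\delta(B)A^{-1},\qquad \delta({}^\a A)={}^\a\delta(A).
\]
By Lemma \ref{psi}, $\Psi\circ\delta$ is a homomorphism. Let $F(A)$ be the coefficient of $(y_1y_2y_3y_4)^2$ in $-\Psi(\delta(A))$.

This monomial spans the component of degree $8$ of $U/(y_1^3,\ldots,y_4^3)$. The action of $GL_4$ on that component is a polynomial character of degree $8$ defined over $\mathbb F_3$, so it is $\det^2$. Hence $F({}^\a A)=\det(\a)F(A)$.

Finally, $\delta(c(a))=(a+\theta a)z_{23}e_1^*$, so $-\Psi(\delta(c(a)))=(a+\theta a)y_2^2y_3^2y_4$. Since $\theta(y_1^2y_4)=0$, the last assertion follows.
\end{proof}

\section{Main results}

\begin{theorem}\label{t1}
Let $M_n$ be the free metabelian Lie algebra of rank $n\geq 4$ over a commutative ring $R$, and let $U=R[y_1,\ldots,y_n]$.

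$(a)$ An IA-automorphism $\phi$ is almost tame if and only if the matrix $r_1(J(\phi))$ defined by (\ref{rs}) is elementary over $R_{\red}[y_1^{\pm1},y_2,\ldots,y_n]$.

$(b)$ The almost tame IA-automorphisms form a normal subgroup of $\Aut(M_n)$. The quotient of $\IAut(M_n)$ by this subgroup is abelian and isomorphic to
\[
\KK_0=\ker\bigl(SL_{n-1}(U)/E_{n-1}(U)\to SL_{n-1}(R)/E_{n-1}(R)\bigr).
\]

$(c)$ Every automorphism of $M_n$ is almost tame if and only if
\[
SL_{n-1}(U)=SL_{n-1}(R)E_{n-1}(U).
\]
\end{theorem}
\begin{proof}
Matrices of determinant $1$ lift modulo a nil ideal. Those congruent to $I$ modulo such an ideal are elementary, by Gaussian elimination and Whitehead's lemma. Hence $\KK(\Lambda)=\KK(\Lambda_{\red})$ for every $\Lambda$. Together with Lemma \ref{red}, this allows us to assume that $R$ is reduced. Then $(a)$ is Proposition \ref{decomp}$(c)$.

Thus $S$ is the kernel of the homomorphism $G\to\KK(U[y_1^{-1}])$ induced by $r_1$. It is also stable under linear conjugation, so it is normal in $\Aut(M_n)$. For $A\in G$, the matrix $A(ty_1,\ldots,ty_n)$ belongs to $G(R[t])$ and equals $I$ at $t=0$. Applying $r_1$ and Lemma \ref{central}, we see that $G/S$ is abelian. The same lemma shows that $\KK_0$ is abelian.

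Put $N_s=SL_m(U_s,y_sU_s)/E_m(U_s,y_sU_s)$. By (F5), this is the kernel of the split surjection $\KK(U_s)\to\KK(U_{s+1})$. Hence $\KK_0\cong N_1\times\cdots\times N_n$. By Proposition \ref{special}, the maps $h_s$ induce a homomorphism
\[
N_1\times\cdots\times N_n\to G/S .
\]
It is surjective by Proposition \ref{decomp}$(a)$ and injective by Proposition \ref{decomp}$(b)$. This proves $(b)$. The condition in $(c)$ says exactly that $\KK_0$ is trivial.
\end{proof}

\begin{corollary}\label{good}
Every automorphism of $M_n$, $n\geq4$, is almost tame if $R$ is a Dedekind domain, a regular ring containing a field, or a smooth $\ZZ$-algebra.
\end{corollary}
\begin{proof}
The equality in Theorem \ref{t1}$(c)$ is \cite[Corollary 6.5]{Suslin} for Dedekind domains. For the other two classes see \cite{Stavrova}.
\end{proof}

\begin{corollary}
Let $R$ be reduced and Noetherian, and let $n\geq\max(4,\dim R+3)$. An IA-automorphism $\phi$ is almost tame if and only if $J(\phi)\in E_n(U)$.
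\end{corollary}
\begin{proof}
The matrix $h_s(B)$ equals $\mathrm{diag}(B,1)$, up to the order of the indices and a factor in $E_n(U)$. So $S=S_0\subseteq E_n(U)$, and the composite $G/S\cong\KK_0\to K_1(U)$ sends $A$ to its class in $K_1(U)$. The map $\KK(U)\to K_1(U)$ is injective for $m\geq\max(3,\dim R+2)$ by Suslin's stability theorem \cite[\S6]{Suslin}.
\end{proof}

A reduced ring is {\em seminormal} if, whenever $b^3=c^2$, it contains an element $a$ with $a^2=b$ and $a^3=c$. The ring $\ZZ[2i]$ is not seminormal, as $b=(1+i)^2$ and $c=(1+i)^3$ show. Neither is $K[t^2,t^3]$ for a field $K$.

\begin{corollary}
If $R$ is reduced and not seminormal, then for every $n\geq4$ the algebra $M_n$ has an automorphism that is not almost tame.
\end{corollary}
\begin{proof}
Let $b,c$ violate seminormality. We use Schanuel's example (see \cite{Swan,Coquand}): the idempotent matrix
\[
P(x)=\begin{bmatrix}1-b^2x^4& bx^2+cx^3\\ (bx^2-cx^3)(1+bx^2)& b^2x^4\end{bmatrix}
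\]
defines a projective $R[x]$-module of rank one that is not free. Put
\[
B=\bigl(I+(y-1)P(xy)\bigr)\,\mathrm{diag}(y^{-1},1).
\]
Since $P(xy)\equiv\mathrm{diag}(1,0)$ modulo $xy$, we have $B\in SL_2(R[x,y],xR[x,y])$.

Let $\Lambda=R[xy]$, so that $R[x,y^{\pm1}]=\Lambda[y^{\pm1}]$. The map $K_0(\Lambda)\to K_1(\Lambda[y^{\pm1}])$ sending an idempotent $e$ to $I+(y-1)e$ is injective \cite[Chapter XII, \S7]{Bass}. It sends $[P(xy)]-[P(0)]$ to the class of $B$. This difference is nonzero, since a stably free module of rank one is free. So $B$ is not stably elementary over $R[x,y]$.

Set $x=y_n$, $y=y_1$, and enlarge $B$ by an identity block to order $m$. By (F3), $r_n(h_n(B))=B$ is not elementary over $U[y_n^{-1}]$. By Lemma \ref{necessary}, $h_n(B)\notin S$.
\end{proof}

Recall that $\mu(R)$ is the least number of generators, possibly infinite, of the $\ZZ[R^\times]$-module $R/3R$.

\begin{theorem}\label{t2}
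Let $R$ be a reduced commutative ring and $n\geq4$.

$(a)$ The linear automorphisms, (\ref{quad}) and (\ref{cub}) generate $\ATAut(M_n)$ if and only if $n\geq5$ or $3$ is invertible in $R$. In that case (\ref{quad}) and (\ref{cub}) can be replaced by their product.

$(b)$ The least number of automorphisms that generate $\ATAut(M_4)$ together with the linear ones is $\max(1,\mu(R))$.
\end{theorem}
\begin{proof}
The group generated by $GL_n(R)$ and $A_1,\ldots,A_k\in S$ meets $G$ in the group $Q$ generated by the linear conjugates of the $A_i$. Generators can always be taken in $S$, after multiplication by linear automorphisms. So Proposition \ref{gen} gives the sufficiency in $(a)$ and the upper bound in $(b)$.

Let $n=4$ and $R/3R\neq0$. Since $G\subseteq SL_4(U)$, reduction modulo $3$ and Proposition \ref{inv} give a homomorphism $F:G\to R/3R$ with $F(S)=R/3R$. The image $F(Q)$ is the $\ZZ[R^\times]$-module generated by the $F(A_i)$. This gives the lower bound in $(b)$. As $F(c(1))=F(c(y_1))=0$, it also gives the necessity in $(a)$.
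\end{proof}

If $R$ is not reduced, no finite number of nonlinear generators suffices. Indeed, for a nilpotent $\nu\neq0$ the Chein matrices $I+\nu y_1^dz_{12}e_1^*$ have determinants of unbounded degree. The determinants of the linear conjugates of finitely many elements of $G$ have bounded degree, and their nonconstant coefficients lie in one nilpotent ideal. So they generate a group of polynomials of bounded degree.

\begin{corollary}
Let $n\geq4$.

$(a)$ Over any field and over $\ZZ$, the group $\Aut(M_n)$ is generated by the linear automorphisms and the single automorphism (\ref{one}). In particular, the automorphism group of the free metabelian Lie ring of rank $n$ is finitely generated.

$(b)$ Over a field of characteristic $3$, the linear automorphisms, (\ref{quad}) and (\ref{cub}) do not generate $\Aut(M_4)$.

$(c)$ Over $\ZZ[t]$, the group $\Aut(M_n)$ is finitely generated if and only if $n\geq5$.
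\end{corollary}
\begin{proof}
In all cases $\Aut(M_n)=\ATAut(M_n)$ by Corollary \ref{good}. Part $(a)$ follows from Proposition \ref{gen}$(b)$ with $k=1$ and $\lambda_1=1$. Part $(b)$ follows from Theorem \ref{t2}$(a)$. For $(c)$, the group $GL_n(\ZZ[t])$ is finitely generated because $SL_n(\ZZ[t])=E_n(\ZZ[t])$ \cite{Suslin}, while $\mu(\ZZ[t])$ is infinite. Apply Theorem \ref{t2}.
\end{proof}

Finally, let $K$ be a field and let $\mathcal A_n=K\langle x_1,\ldots,x_n\rangle/C^2$ be the free metabelian associative algebra, where $C$ is the commutator ideal. Its Chein automorphisms are defined as before, and their products are called almost tame. Some of them are wild \cite{Wild}.

\begin{theorem}\label{t3}
An automorphism of $\mathcal A_n$, $n\geq4$, is almost tame if and only if the induced automorphism of $K[x_1,\ldots,x_n]$ is tame.
\end{theorem}
\begin{proof}
An automorphism of $K[x_1,\ldots,x_n]$ fixing all variables but one is an elementary automorphism, and every elementary automorphism lifts to a Chein automorphism. So it suffices to show that every automorphism that is trivial modulo $C$ is almost tame.

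Put $R=K[\xi_1,\ldots,\xi_n]$, $U=R[\eta_1,\ldots,\eta_n]$ and $y_i=\eta_i-\xi_i$, so that $U=R[y_1,\ldots,y_n]$. Then $C/C^2$ is a $U$-module, with $\xi_i$ and $\eta_i$ acting as left and right multiplication by $x_i$. The Fox derivative $\d:\mathcal A_n\to U^n$ is defined by $\d x_i=e_i$ and
\[
\d(fg)=\d(f)g(\eta)+f(\xi)\d(g).
\]
We have $\d[x_i,x_j]=z_{ij}$, and as in Section 2 we get $C/C^2\cong Z$. The chain rule holds, with $\phi$ acting on the $\xi_i$ and on the $\eta_i$ through the induced polynomial automorphism. Thus the automorphisms that are trivial modulo $C$ form the group $G$ over the ring $R$. By Corollary \ref{good} and Proposition \ref{decomp}$(c)$, we have $G=S_0$.

It remains to repeat the proof of Proposition \ref{special}, with $S$ replaced by the group of elements of $G$ that are almost tame as automorphisms of $\mathcal A_n$. Take $f=\lambda x_j$, $f=x_kx_j$ and $f=x_jx_k$, where $\lambda\in K$ and $k\neq i,j$. These choices give $p=\lambda$, $p=\xi_k$ and $p=\eta_k$. Such elements generate the ring $U$, so Lemma \ref{subring} and (F4) show that every element of $S_0$ is almost tame.
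\end{proof}

\begin{thebibliography}{99}

\bibitem{BM85} S. Bachmuth, H. Mochizuki, $\mathrm{Aut}(F)\to\mathrm{Aut}(F/F'')$ is surjective for free group $F$ of rank $\geq4$. Trans. Amer. Math. Soc. 292 (1985), 81--101.

\bibitem{Bass} H. Bass, Algebraic $K$-theory. Benjamin, New York, 1968.

\bibitem{Coquand} T. Coquand, On seminormality. J. Algebra 305 (2006), 577--584.

\bibitem{Nau15} R. Nauryzbaev, On generators of the tame automorphism group of free metabelian Lie algebras. Comm. Algebra 43 (2015).

\bibitem{RS} R.A. Rao, S. Sharma, Homotopy and commutativity principle. J. Algebra 484 (2017), 23--46.

\bibitem{Rom85} V.A. Roman'kov, Automorphism groups of free metabelian groups. In: Questions on pure and applied algebra, Novosibirsk, 1985 (in Russian).

\bibitem{Rom08} V.A. Roman'kov, On the automorphism group of a free metabelian Lie algebra. Internat. J. Algebra Comput. 18 (2008), 209--226.

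\bibitem{Stavrova} A. Stavrova, Chevalley groups of polynomial rings over Dedekind domains. arXiv:1812.04326.

\bibitem{Suslin} A.A. Suslin, On the structure of the special linear group over polynomial rings. Math. USSR-Izv. 11 (1977), 221--238.

\bibitem{Swan} R.G. Swan, On seminormality. J. Algebra 67 (1980), 210--229.

\bibitem{AutoI} U. Umirbaev, Automorphisms of free metabelian Lie algebras, I. arXiv:2406.12884.

\bibitem{AutoII} U. Umirbaev, Automorphisms of free metabelian Lie algebras, II. arXiv:2610.21954.

\bibitem{Wild} U. Umirbaev, Wild automorphisms of free metabelian Lie and associative algebras. arXiv:2611.38290.

\bibitem{Vas} L.N. Vaserstein, On normal subgroups of Chevalley groups over commutative rings. T\^ohoku Math. J. 38 (1986), 219--230.

\end{thebibliography}

\end{document}
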